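\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{{\sf x}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tpark}{t_{\mathrm{park}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\sep}{sep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

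\title{Mixing times and cutoff for the $q$-Tsetlin library}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q$-Tsetlin library of Ayyer, Brauner, de Gier and Schilling is a Markov chain on permutations, and on
complete flags in $\F_q^n$, which depends on weights $x_1,\ldots,x_n$. We determine its total variation mixing
time for all positive weights and all $q\geqslant 1$. The mixing time equals an explicit quantity $t_*$ up to an
error of order $\sqrt{t_*\trel}$, with constants independent of $n$, $q$ and the weights, and cutoff occurs if and
only if the relaxation time $\trel$ is $o(t_*)$. Upper bounds were previously known for geometric weights in four
regimes, and were conjectured to be sharp. We prove this in three regimes and disprove it in the fourth: for equal
weights and fixed $q>1$ the mixing time is $\Theta(n)$ rather than $\Theta(n\log n)$. We also find the crossover
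between these two orders as $q\to1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How long a shuffle takes to forget its initial state, and whether it does so abruptly, are two basic questions in
the combinatorial theory of Markov chains. They become harder when the shuffle carries weights, since the
symmetry behind most exact calculations is then lost. The standard weighted example is the \emph{Tsetlin
library}~\cite{Tse}, in which book $i$ is requested with probability $x_i$ and put back at the left end of the shelf.

Ayyer, Brauner, de Gier and Schilling~\cite{ABGS} recently deformed this chain using the Iwahori--Hecke algebra.
They found the stationary distribution and the spectrum of the resulting \emph{$q$-Tsetlin library}, and they
bounded its mixing time from above for one family of weights. In this paper, we answer both questions above for
the $q$-Tsetlin library on permutations and on flags, with no restriction on the weights.

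\subsection{Mixing of the Tsetlin library}
At $q=1$, convergence is governed by the coupon collector problem. Equal weights give cutoff at
$n\log n$~\cite{AD}. For general weights, Fill~\cite{Fil} computed the transition probabilities and the
separation distance, and proved cutoff for special families. Jonasson~\cite{Jon} showed that coupon collecting
gives the correct order in total variation. Nestoridi~\cite{Nes} gave sufficient conditions for cutoff in
separation, at the time when $\sum_i e^{-tx_i}=\frac12$. The time $t_*$ below is a $q$-analogue of hers.

\subsection{Mixing of the $q$-Tsetlin library}
The bounds of~\cite[\S2.5]{ABGS} concern the geometric weights $x_i=p^{n-i}/[n]_p$ with $p$ and $q$ fixed, and
are conjectured there to be sharp. We know of no later work on them. Arfaee and Wong~\cite{AW} have since proved
cutoff for three other Hecke algebra shuffles, including a systematic scan of Diaconis and Ram~\cite{DR}. Those
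chains are reversible and carry no weights, whereas the chains studied here are not reversible in general.

Our main result, Theorem~\ref{thm:main}, estimates the mixing time uniformly in $n$, $q$ and the weights. It
yields a necessary and sufficient condition for cutoff, together with the cutoff time. For geometric weights it
leads to the following picture, whose last row disproves the conjecture.
\[
\begin{array}{|l|c|c|c|}
\hline
\text{Regime} & \text{Bound in \cite{ABGS}} & \text{Mixing time} & \text{Cutoff}\\
\hline
p,q>1 & O(n) & n+O(1) & \text{yes}\\
p>q=1 & O(p^n) & \Theta(p^n) & \text{no}\\
q\geqslant 1>p & O(p^{-n}) & \Theta(p^{-n}) & \text{no}\\
q=p=1\ \text{(classical)} & O(n\log n) & (1+o(1))\,n\log n & \text{yes}\\
q>p=1 & O(n\log n) & \Theta(n) & \text{no}\\
\hline
\end{array}
\]

\subsection{Our methods}
We realize the chain, for every real $q\geqslant1$, as an action of random subsets of $[n]$. This ties it to a
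parking process, which is coupon collecting at $q=1$ and becomes the parking rule of Konheim and
Weiss~\cite{KW} as $q\to\infty$. The way in which cars skip vacant sites is like that of the
$t$-PushTASEP~\cite{AMW}.

Several ingredients are borrowed. The upper bound by a coalescence time is the argument of Brown and
Diaconis~\cite{BD,Bro}. Transferring identities from prime powers to real $q$ follows~\cite{ABGS}. Concentration
of the coalescence time comes from a martingale lemma of Aldous~\cite{Ald}. Our test event for the lower bound,
that the bottom cards are still in their initial order, goes back to~\cite{AD}.

Two further steps are needed. First, the test event can be likely in stationarity when the weights are unequal.
We show that it is unlikely once it involves sufficiently many cards, by bounding the time that two vacant sites
can survive. Second, we locate the coalescence time by revealing the parking process site by site instead of
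car by car.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:results} recalls the two chains and states our results.
\item Section~\ref{sec:parking} relates the chains to the parking process.
\item Section~\ref{sec:time} estimates the mean and variance of the parking time.
\item Section~\ref{sec:convergence} proves the main theorem and the cutoff criterion.
\item Section~\ref{sec:special} treats special weights and the separation distance.
\end{itemize}

\section{Definitions and statements of main results}
\label{sec:results}

Throughout, $n\geqslant2$, $q\geqslant1$ is real, and $\x=(x_1,\ldots,x_n)$ consists of positive numbers with
sum $1$. We write $[n]=\{1,\ldots,n\}$, $[n]_q=1+q+\cdots+q^{n-1}$, $a_+=\max(a,0)$, and
\[
X_m=x_1+\cdots+x_m,\qquad y_i=x_i/q^{n-i}.
\]
Permutations are written in one-line notation, and $w_0=n\;n-1\,\ldots\,1$.

\subsection{The $q$-Tsetlin library on permutations and flags}
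Let $s_i$ exchange the letters in positions $i$ and $i+1$. The Hecke generators $T_i$ and the weight operator
$\mathcal X$ act on $\pi\in\symm_n$ by
\begin{equation}\label{eq:hecke}
\pi\cdot T_i=\begin{cases} q\,\pi s_i & \text{if }\pi_i>\pi_{i+1},\\
\pi s_i+(q-1)\pi & \text{if }\pi_i<\pi_{i+1},\end{cases}
\qquad\qquad \pi\cdot\mathcal X=y_{\pi_1}\pi.
\end{equation}
The \emph{$q$-Tsetlin library on permutations}~\cite[\S\S2.1--2.2]{ABGS} is the chain whose transition
probability $P(\pi,\pi')$ is the coefficient of $\pi'$ in
$\sum_{j=1}^n\pi\cdot T_{j-1}\cdots T_1\,\mathcal X$. We denote its stationary distribution by $\Psi$.

Now let $q$ be a prime power. A \emph{partial flag} of length $k$ is a chain $G=(G_1\subset\cdots\subset G_k)$ of
subspaces of $\F_q^n$ with $\dim G_j=j$. It is \emph{complete} if $k=n$. Deleting the repetitions from
\[
G_1\subset\cdots\subset G_k\subseteq G_k+G_1'\subseteq\cdots\subseteq G_k+G'_l
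\]
defines an associative product $G*G'$. The \emph{leading index} of a nonzero vector, or of the line it spans, is
the position of its first nonzero coordinate. Let $L$ be a random line which equals each of the $q^{n-i}$ lines of
leading index $i$ with probability $y_i$. The \emph{$q$-Tsetlin library on flags} moves a complete flag $F$ to
$L*F$; see~\cite[\S\S2.4, 3.3]{ABGS} and~\cite[\S5.2]{Bro}.

For either chain, let $d(t)$ be the total variation distance to stationarity after $t$ steps, maximized over the
initial state. Put
\[
\tmix(\epsilon)=\min\{t\geqslant0\mid d(t)\leqslant\epsilon\},\qquad \tmix=\tmix(1/4).
\]
A sequence of chains has \emph{cutoff} if $\tmix(\epsilon)\sim\tmix(1-\epsilon)$ for all $\epsilon\in(0,1)$. It
has cutoff \emph{at $t_n$} if $\tmix(\epsilon)\sim t_n$ for all such $\epsilon$. Unless we say otherwise, each
result holds for both chains, with $q$ a prime power in the case of flags.

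\subsection{Arbitrary weights}
For $H\subseteq[n]$, define
\begin{equation}\label{eq:Gamma}
\Gamma(H)=1-\sum_{i\notin H}x_i\,q^{-\#\{h\in H\,\mid\,h>i\}},\qquad
\gamma=\min_{|H|=2}\Gamma(H),\qquad \trel=\frac1\gamma .
\end{equation}
By~\cite[\S\S2.2.3, 2.4.3]{ABGS}, the eigenvalues of both chains are the numbers $1-\Gamma(H)$ with $|H|\neq1$, so
$\trel$ is the relaxation time. Our proofs use only the definition~\eqref{eq:Gamma}.

\begin{defn}
For real $t\geqslant0$, let
\[
z_m(t)=e^{-tx_m}\,q^{-(tX_{m-1}-m+1)_+},\qquad Z(t)=\sum_{m=1}^n z_m(t).
\]
The function $Z$ is continuous and decreases to $0$. We set
\[
t_*=\min\{t\geqslant\trel\mid Z(t)\leqslant4\}.
\]
\end{defn}

\begin{theorem}\label{thm:main}
For all $n$, $q$, $\x$ and all $\epsilon\in(0,1)$,
\[
\bigl|\tmix(\epsilon)-t_*\bigr|\leqslant 66\,\sqrt{\frac{t_*\,\trel}{\epsilon(1-\epsilon)}} .
\]
Moreover, $c\,t_*\leqslant\tmix\leqslant45\,t_*$ for an absolute constant $c>0$.
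\end{theorem}

We have not optimized the constants. The order of the error term cannot be improved in general, by
Remark~\ref{rem:window}.

\begin{cor}\label{cor:cutoff}
Let $n\to\infty$, and let $q$ and $\x$ depend on $n$ in any way. There is cutoff if and only if
$\trel=o(t_*)$, or equivalently $\trel=o(\tmix)$. In that case cutoff occurs at $t_*$.
\end{cor}

The condition $\trel=o(\tmix)$ is Peres's \emph{product condition}, which does not imply cutoff for general Markov
chains~\cite[Chapter~18]{LP}. Theorem~\ref{thm:main} and Corollary~\ref{cor:cutoff} are proved in
Section~\ref{sec:convergence}. When $q$ stays away from $1$, the answer simplifies and no longer involves $q$.

\begin{cor}\label{cor:park}
Fix $q_0>1$, assume $q\geqslant q_0$, and put
\[
\tpark=\max_{2\leqslant m\leqslant n}\ \frac{m}{x_1+\cdots+x_m}.
\]
Then $\tmix=\Theta(\tpark)$, with constants depending only on $q_0$. As $n\to\infty$, there is cutoff if and only
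if $(x_1+x_2)\,\tpark\to\infty$. In that case cutoff occurs at $\tpark$.
\end{cor}

\begin{example}
If $x_1\geqslant\cdots\geqslant x_n$, then $X_m\geqslant m/n$, so $\tpark=n$. For fixed $q>1$, all such libraries
therefore mix in $\Theta(n)$ steps, and there is cutoff exactly when $nx_1\to\infty$.
\end{example}

\subsection{Geometric weights}
We first describe equal weights for all $q$ at once.

\begin{theorem}\label{thm:equal}
Let $x_i=1/n$, and put $N=\min\{n,\,q/(q-1)\}$, with $N=n$ if $q=1$. Then
\[
\tmix=\Theta\bigl(n(1+\log N)\bigr)
\]
with absolute constants. If $n\to\infty$ and $q=q_n$, there is cutoff if and only if $q_n\to1$. In that case cutoff
occurs at $n\log N$.
\end{theorem}

For instance, $q=1+n^{-\alpha}$ with $\alpha>0$ gives cutoff at $\min(\alpha,1)\,n\log n$. The next theorem settles
the conjecture of~\cite{ABGS}.

\begin{theorem}\label{thm:geometric}
Fix $p>0$ and $q\geqslant1$, let $x_i=p^{n-i}/[n]_p$, and let $n\to\infty$.
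\begin{enumerate}
\item If $p,q>1$, then $\tmix(\epsilon)=n+O(1)$ for each $\epsilon\in(0,1)$.
\item If $p>q=1$, then $\tmix=\Theta(p^n)$, and there is no cutoff.
\item If $q>p=1$, then $\tmix=\Theta(n)$, and there is no cutoff.
\item If $p<1$, then $\tmix=\Theta(p^{-n})$, and there is no cutoff.
\end{enumerate}
\end{theorem}

In case (3), the order $n\log n$ is the right one for a different distance. The \emph{separation distance} of the
chain on permutations is $\sep(t)=\max_{\sigma,\pi}\bigl(1-P^t(\sigma,\pi)/\Psi(\pi)\bigr)$. The following formula
is due to Fill~\cite{Fil} when $q=1$.

\begin{theorem}\label{thm:sep}
Let $x_i=p^{n-i}/[n]_p$. For the chain on permutations, $\sep(t)=\P(\xi_2+\cdots+\xi_n>t)$, where the $\xi_k$ are
independent geometric variables on $\{1,2,\ldots\}$ with success probabilities
\begin{equation}\label{eq:gk}
g_k=1-\max(1,p/q)^k\,\frac{[n-k]_p}{[n]_p}.
\end{equation}
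\end{theorem}

For $p=1$ we get $g_k=k/n$, as in the coupon collector problem. With equal weights, separation thus has cutoff at
$n\log n$ for every $q$. Corollary~\ref{cor:park} and Theorems~\ref{thm:equal}--\ref{thm:sep} are proved in
Section~\ref{sec:special}.

\section{Relationship with a parking process}
\label{sec:parking}

In this section, we drive the $q$-Tsetlin library by random subsets of $[n]$, and we compare $d(t)$ with the time
needed to fill a parking lot.

\subsection{An action of random subsets}
Let $C\subseteq[n]$ be the following random set. Its minimum is $i$ with probability $x_i$. Given this, each
$j>i$ belongs to $C$ independently with probability $1-q^{-1}$. Thus, for nonempty $A\subseteq[n]$ and any
$H\subseteq[n]$,
\begin{equation}\label{eq:lawC}
\P(C=A)=y_{\min A}\,(q-1)^{|A|-1},\qquad \P(C\cap H\neq\emptyset)=\Gamma(H).
\end{equation}
It follows that $\Gamma(H)\geqslant\gamma$ whenever $|H|\geqslant2$, and that $X_2=\Gamma(\{1,2\})\geqslant\gamma$.

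For $S\subseteq[n]$, put $f_C(S)=S\cup\{\min(C\setminus S)\}$, with $f_C(S)=S$ if $C\subseteq S$.

\begin{lemma}\label{lem:monotone}
If $S\subseteq S'$, then $f_C(S)\subseteq f_C(S')$ and $|f_C(S')\setminus f_C(S)|\leqslant|S'\setminus S|$.
\end{lemma}

\begin{proof}
If $C\subseteq S$, neither set changes. Otherwise $S$ gains the element $\min(C\setminus S)$, which either lies in
$S'$ or equals $\min(C\setminus S')$. Since $S'$ gains at most one element, both claims follow.
\end{proof}

By a \emph{word} we mean a sequence $u=u_1\ldots u_k$ of distinct letters of $[n]$. It is determined by its
\emph{prefix sets} $S_l=\{u_1,\ldots,u_l\}$, $0\leqslant l\leqslant k$. By Lemma~\ref{lem:monotone}, the sets
$f_C(S_0)\subseteq\cdots\subseteq f_C(S_k)$ start from a singleton and grow by at most one element at a time. They
are therefore the nonempty prefix sets of a word, which we call $C*u$. If $u$ is a prefix of $u'$, then $C*u$ is a
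prefix of $C*u'$.

\begin{example}
If $C=\{i\}$, then $C*\pi$ is $\pi$ with $i$ moved to the front. If $C=\{1,2,4\}$ and $\pi=31425$, the first four
images are $\{1\}$, $\{1,3\}$, $\{1,2,3\}$, $\{1,2,3,4\}$, so $C*\pi=13245$.
\end{example}

\begin{prop}\label{prop:subsets}
For all real $q\geqslant1$, we have $P(\pi,\pi')=\P(C*\pi=\pi')$.
\end{prop}

\begin{proof}
Fix $j$, and expand $\pi\cdot T_{j-1}\cdots T_1$ one generator at a time. Just before $T_l$ acts, position $l$ holds
$\pi_l$ and position $l+1$ holds some letter $a$. By~\eqref{eq:hecke}, the outcome is a sum of two terms. One has
coefficient $1$, and we label it ``$\pi_l\notin A$''. The other has coefficient $q-1$, and we label it
``$\pi_l\in A$''. Both terms exchange the two letters if $\pi_l>a$, while only the first does so if $\pi_l<a$. The
full expansion is thus indexed by the sets $A$ with $\pi_j\in A\subseteq S_j$, and has coefficients
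$(q-1)^{|A|-1}$.

Consider the term indexed by $A$. By descending induction on $l$, the letter in position $l$ just after $T_l$ acts
is $\min(A\cap\{\pi_l,\ldots,\pi_j\})=\min(A\setminus S_{l-1})$. The first $l$ positions then hold the set
$f_A(S_{l-1})$, and the remaining generators preserve this set. For $l\geqslant j$, the first $l$ positions always
hold $S_l=f_A(S_l)$, and $S_j=f_A(S_{j-1})$. Hence this term is $A*\pi$, whose first letter is $\min A$. Applying
$\mathcal X$ and summing over $j$, we obtain $\sum_A\P(C=A)\,A*\pi$ by~\eqref{eq:lawC}.
\end{proof}

\subsection{The parking process}
Let $C_1,C_2,\ldots$ be independent copies of $C$, and define
\[
U_0=\emptyset,\qquad U_t=f_{C_t}(U_{t-1}),\qquad H_t=[n]\setminus U_t .
\]
We view $C_t$ as the set of sites acceptable to car $t$. The car parks at the first of these that is vacant, and it
leaves if there is none. The elements of $H_t$ are called \emph{holes}. For $k\geqslant1$, let
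\[
\tau_k=\min\{t\mid |H_t|\leqslant k\},\qquad \tau=\tau_1 .
\]
We call $\tau$ the \emph{parking time}. Almost surely every site is eventually filled. Let $\Pi\in\symm_n$ list the
sites in the order in which this happens.

The set $U_t$ carries two natural orderings. One is the prefix $v_t$ of $\Pi$ of length $|U_t|$. The other is
$u_t=C_t*(\cdots*(C_1*\emptyset))$. These words differ in general: if $C_1=\{2\}$ and $C_2=\{1\}$, then $v_2=21$ and
$u_2=12$. To compare their laws, we pass to flags.

For a subspace $V\subseteq\F_q^n$, let $\piv(V)$ be the set of leading indices of its nonzero vectors. It has
$\dim V$ elements. For a partial flag $G$, let $\type(G)$ be the word with prefix sets $\piv(G_j)$.

\begin{lemma}\label{lem:flags}
Let $L_1,L_2,\ldots$ be independent copies of $L$.
\begin{enumerate}
\item If $q$ is a prime power, then $\type$ lumps the chain on flags to the chain on permutations, and
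$\type(L_t*\cdots*L_1)$ has the law of $u_t$.
\item For all real $q\geqslant1$ and all $t$, the words $u_t$ and $v_t$ have the same law.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a prime power, and fix a partial flag $G$ of type $u$. We claim that $\type(L*G)$ has the law of $C*u$.
We also claim that $\type(G*L)$ has the law of the word obtained by appending to $u$ the least element of $C$ not
in $u$, if there is one.

Invertible lower triangular matrices preserve leading indices, so they preserve types and the law of $L$. One
such matrix carries the coordinate flag $\langle e_{u_1}\rangle\subset\langle e_{u_1},e_{u_2}\rangle\subset\cdots$
to $G$: take its column $u_j$ to be a vector of $G_j$ with leading index $u_j$, and its other columns from the
identity matrix. We may therefore assume that $G$ is this coordinate flag. The support of a vector spanning $L$
has the law of $C$. Calling this support $C$, we have $\piv(L+\langle e_i\mid i\in S\rangle)=f_C(S)$ for every $S$,
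and both claims follow.

The first claim gives (1). The second shows that $\type(L_1*\cdots*L_t)$ has the law of $v_t$. The products
$L_1*\cdots*L_t$ and $L_t*\cdots*L_1$ have the same law, so (2) holds for prime powers. For fixed $\x$ and $t$, the
probabilities $\P(u_t=u)$ and $\P(v_t=u)$ are polynomials in $q^{-1}$. Hence (2) holds for all $q$.
\end{proof}

\subsection{Consequences for the distance to stationarity}
By Proposition~\ref{prop:subsets}, the chain started at $\sigma$ can be realized as
$\sigma^{(t)}=C_t*(\cdots*(C_1*\sigma))$. The word $u_t$ is a prefix of $\sigma^{(t)}$, and it determines
$\sigma^{(t)}$ once $\tau\leqslant t$. Lemma~\ref{lem:flags}(2) therefore gives
\begin{equation}\label{eq:split}
P^t(\sigma,\pi)=\P(\tau\leqslant t,\ \Pi=\pi)+\P(\tau>t,\ \sigma^{(t)}=\pi).
\end{equation}
Letting $t\to\infty$, we see that \emph{$\Psi$ is the law of $\Pi$}. This is a probabilistic form of the product
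formula for $\Psi$ in~\cite{ABGS}.

By Lemma~\ref{lem:flags}(1), $\type$ maps the stationary distribution on flags to $\Psi$. Since maps do not increase
total variation distance, every lower bound on $d(t)$ for permutations also holds for flags.

Let $D_k\subseteq\symm_n$ be the set of permutations whose last $k$ letters are decreasing.

\begin{lemma}\label{lem:w0}
If $\sigma=w_0$, then $\sigma^{(t)}$ consists of $u_t$ followed by the elements of $H_t$ in decreasing order. In
particular, $P^t(w_0,D_k)\geqslant\P(|H_t|\geqslant k)$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being clear. If the claim holds at time $t$, the prefix sets of
$\sigma^{(t)}$ containing $U_t$ are the sets $U_t\cup K$, where $K$ consists of the largest few elements of $H_t$.
Write $C=C_{t+1}$. If $\min(C\cap H_t)$ lies in $K$, then all of $C\cap H_t$ does. Hence
$f_C(U_t\cup K)=U_{t+1}\cup K$ in every case. Since $K\setminus U_{t+1}$ consists of the largest few elements of
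$H_{t+1}$, the claim holds at time $t+1$.
\end{proof}

\begin{prop}\label{prop:sandwich}
For all integers $t\geqslant0$,
\[
\tfrac14\,\P(\tau>t)\leqslant d(t)\leqslant\P(\tau>t),\qquad
\P(\tau>t)\geqslant(1-\gamma)^t,\qquad d(t)\geqslant\tfrac12(1-\gamma)^t .
\]
\end{prop}

\begin{proof}
On permutations, $\sigma^{(t)}$ does not depend on $\sigma$ when $\tau\leqslant t$. On flags, $G*F$ does not depend
on $F$ when $G=L_t*\cdots*L_1$ has length at least $n-1$, which has probability $\P(\tau\leqslant t)$. Coupling thus
gives $d(t)\leqslant\P(\tau>t)$ for both chains. Next, choose a pair $H$ with $\Gamma(H)=\gamma$. If
$C_1,\ldots,C_t$ all avoid $H$, then $H\subseteq H_t$. So $\P(\tau>t)\geqslant(1-\gamma)^t$.

For the lower bounds on $d(t)$, we compare two initial distributions on permutations. By~\eqref{eq:split} and
Lemma~\ref{lem:w0},
\begin{equation}\label{eq:start1}
P^t(w_0,D_2)=\P(\tau\leqslant t,\ \Pi\in D_2)+\P(\tau>t).
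\end{equation}
Let $\mu(\sigma)$ be the probability distribution proportional to $q^{\coinv(\sigma)}$, where $\coinv(\sigma)$
counts the pairs $i<j$ with $\sigma_i<\sigma_j$. We claim that
\begin{equation}\label{eq:start2}
\mu P^t(D_2)=\P(\tau\leqslant t,\ \Pi\in D_2)+\frac{\P(\tau>t)}{q+1}.
\end{equation}
Both sides are rational in $q$, so we may assume that $q$ is a prime power. There are $q^{\coinv(\sigma)}$ complete
flags of type $\sigma$. Hence $\mu P^t$ is the law of $\type(G*F)$, where $G$ is as above and $F$ is an independent
uniform complete flag. The outcomes where $G$ has length at least $n-1$ contribute the first term
of~\eqref{eq:start2}.

Now condition on a shorter $G$. Its stabilizer in $\mathrm{GL}_n(\F_q)$ preserves the law of $G*F$ and acts
transitively on the complete flags extending $G$. So $G*F$ is uniform among these flags. Condition further on its
member $V$ of dimension $n-2$, and let $a<b$ be the two indices outside $\piv(V)$. Of the $q+1$ hyperplanes
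$V+\langle\alpha e_a+\beta e_b\rangle$, only $V+\langle e_b\rangle$ gives a type in $D_2$. This
proves~\eqref{eq:start2}.

Let $\bar d(t)$ be the largest total variation distance between two rows of $P^t$. Recall that
$\bar d(t)\leqslant2d(t)$ and that $\bar d$ is submultiplicative~\cite[\S4.4]{LP}. Subtracting~\eqref{eq:start2}
from~\eqref{eq:start1} gives $\bar d(t)\geqslant\frac12\P(\tau>t)$, so $d(t)\geqslant\frac14\P(\tau>t)$. Finally,
$\bar d(t)^j\geqslant\bar d(jt)\geqslant\frac12(1-\gamma)^{jt}$ for all $j$. Taking $j$-th roots and letting
$j\to\infty$ gives $\bar d(t)\geqslant(1-\gamma)^t$.
\end{proof}

These bounds cannot show that $d(t)$ is close to $1$. For that we need to control $\Psi(D_k)=\P(\Pi\in D_k)$.

\begin{lemma}\label{lem:twoholes}
For $2\leqslant k\leqslant n$, there is a random positive integer $\rho$ such that
$\P(\rho>s)\leqslant(1-\gamma)^s$ for all integers $s\geqslant0$, and
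\[
\tau-\tau_k=\rho\qquad\text{on the event }\{\Pi\in D_k\}.
\]
\end{lemma}

\begin{proof}
At time $\tau_k$ there are exactly $k$ holes, and they are the last $k$ letters of $\Pi$. Let $J$ consist of the two
smallest, and let $\rho\geqslant1$ be minimal such that $C_{\tau_k+\rho}$ meets $J$. Given $J$, the variable $\rho$
is geometric with success probability $\Gamma(J)\geqslant\gamma$.

When car $\tau_k+\rho$ arrives, the elements of $J$ are still the two smallest holes, so it parks in $J$. If
$\Pi\in D_k$, then $J=\{\Pi_{n-1},\Pi_n\}$. This car is then the $(n-1)$-st to park, which means that
$\tau_k+\rho=\tau$.
\end{proof}

\section{The parking time}
\label{sec:time}

In this section, we show that $\tau$ lies within order $\sqrt{t_*\trel}$ of $t_*$. We abbreviate
\[
R=\trel,\qquad M_k=\E[\tau_k],\qquad M=\E[\tau],\qquad w=\sqrt{RM},\qquad W=\sqrt{Rt_*}.
\]
Note that $M_k=0$ for $k\geqslant n$. Proposition~\ref{prop:sandwich} gives $M\geqslant R$. Hence
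$1\leqslant R\leqslant w$ and $R\leqslant W\leqslant t_*$.

\subsection{Concentration}
The next lemma is an application of~\cite[Lemma~1]{Ald}, modeled on the spanning tree example given there. We
include the short proof.

\begin{lemma}\label{lem:variance}
For all $k\geqslant1$, we have $0\leqslant M_k-M_{k+1}\leqslant R$ and $\Var(\tau_k)\leqslant(R-1)M_k$.
\end{lemma}

\begin{proof}
While there are at least two holes, each car parks with probability at least $\gamma$. This gives the first claim.

Let $\varphi(S)$ be the expected time until at most $k$ holes remain, when the occupied set is initially $S$. Start
the process from $S$ and from $S\cup\{j\}$, using the same cars. By Lemma~\ref{lem:monotone}, the first occupied set
stays inside the second and misses at most one of its elements. When the second process first has at most $k$
holes, the first has at most $k+1$. Hence $0\leqslant\varphi(S)-\varphi(S\cup\{j\})\leqslant R$.

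The martingale $\min(t,\tau_k)+\varphi(U_{\min(t,\tau_k)})$ starts at $M_k$ and ends at $\tau_k$. For
$t\leqslant\tau_k$, its increment is $1-\Delta_t$, where $\Delta_t=\varphi(U_{t-1})-\varphi(U_t)$ lies in $[0,R]$
and has conditional mean $1$. The conditional variance of the increment is thus at most $R-1$. Summing over
$t\leqslant\tau_k$ proves the second claim.
\end{proof}

\subsection{Revealing the sites in order}
To estimate $M$, let the cars arrive at the jump times of an independent Poisson process of rate $1$. Let
$\tilde\tau_k$ be the first time at which at most $k$ holes remain. It is a sum of $\tau_k$ independent standard
exponential variables, so
\begin{equation}\label{eq:poisson}
\E[\tilde\tau_k]=M_k,\qquad \Var(\tilde\tau_k)=\Var(\tau_k)+M_k\leqslant w^2 .
\end{equation}
Fix $s>0$, and consider only the cars that have arrived by time $s$. Let $A_j$ be the number of cars with
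$\min C\leqslant j$, and let $\eta_j$ be the number of holes in $[j]$ at time $s$. Then
\[
Q_j=A_j-j+\eta_j\geqslant0
\]
counts the cars with $\min C\leqslant j$ that do not park in $[j]$. Let $\mathcal F_j$ be the $\sigma$-algebra
generated by the arrival times of the cars with $\min C\leqslant j$ and by their sets $C\cap[j]$. These data
determine which cars park in $[j]$, and where. In particular, they determine $A_j$, $\eta_j$ and $Q_j$.

\begin{lemma}\label{lem:sites}
For $m\in[n]$ and $b>0$,
\begin{gather}
\P(m\text{ is a hole at time }s\mid\mathcal F_{m-1})=e^{-sx_m}q^{-Q_{m-1}},\label{eq:hole}\\
\P\Bigl(\max_{2\leqslant j\leqslant n}|A_j/X_j-s|>b\Bigr)\leqslant sR/b^2.\label{eq:maximal}
\end{gather}
\end{lemma}

\begin{proof}
A car that accepts $m$ and does not park in $[m-1]$ either parks at $m$ or finds it occupied. So $m$ is a hole
exactly when no car has $\min C=m$ and none of the $Q_{m-1}$ cars accepts $m$. Given $\mathcal F_{m-1}$, these events
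are independent, with probabilities $e^{-sx_m}$ and $q^{-Q_{m-1}}$. This proves~\eqref{eq:hole}.

The differences $A_j-A_{j-1}$ are independent Poisson variables with means $sx_j$. Given $A_{j+1},\ldots,A_n$, the
variable $A_j$ is therefore binomial with parameters $A_{j+1}$ and $X_j/X_{j+1}$. So $A_n/X_n,\ldots,A_2/X_2$ is a
martingale with mean $s$. Its last term has variance $s/X_2\leqslant sR$, and Doob's inequality
gives~\eqref{eq:maximal}.
\end{proof}

\begin{prop}\label{prop:mean}
We have $t_*-6W\leqslant M\leqslant t_*+31W$. In particular, $M\leqslant32t_*$ and $w\leqslant6W$.
\end{prop}

\begin{proof}
We begin with the upper bound. Take $s=t_*+5W$ and $b=5W$, so that $sR/b^2\leqslant6/25$. By~\eqref{eq:maximal}, the
event $\mathcal E$ that $A_j\geqslant t_*X_j$ for all $j\geqslant2$ has probability at least $3/4$. Since
$Q_{m-1}\geqslant(A_{m-1}-m+1)_+$, equation~\eqref{eq:hole} shows that for $m\geqslant3$,
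\[
\P(m\text{ is a hole},\ \mathcal E)\leqslant
\P(m\text{ is a hole},\ A_{m-1}\geqslant t_*X_{m-1})\leqslant z_m(t_*).
\]
These bounds sum to at most $4$. By Markov's inequality, the probability that $\mathcal E$ holds and
$\{3,\ldots,n\}$ contains at least $16$ holes is at most $1/4$. Hence $\P(\tilde\tau_{17}\leqslant s)\geqslant1/2$.
Chebyshev's inequality and~\eqref{eq:poisson} give $M_{17}\leqslant s+\sqrt2\,w$. By Lemma~\ref{lem:variance},
\[
M\leqslant M_{17}+16R\leqslant t_*+21W+\sqrt2\,w .
\]
Since $\sqrt2\,w\leqslant R+M/2$, this first gives $M\leqslant46t_*$. Then $\sqrt2\,w\leqslant10W$, and the upper
bound follows.

For the lower bound, we may assume that $M<t_*$. Then $w\leqslant W$ and $t_*>R$, so $Z(t_*)=4$. Since $z_1$ and
$z_2$ are at most $1$, we have $\sum_{m\geqslant3}z_m(t_*)\geqslant2$. Take $s=t_*-R-3W$ and $b=3W$. If
$s\leqslant0$, there is nothing to prove. Otherwise, by~\eqref{eq:maximal}, the events
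\[
\mathcal E_j=\{A_j\leqslant(t_*-R)X_j\},\qquad 2\leqslant j\leqslant n,
\]
hold simultaneously with probability at least $8/9$.

Let $m\geqslant3$, so that $RX_{m-1}\geqslant RX_2\geqslant1$. On the $\mathcal F_{m-1}$-measurable event
$\mathcal E_{m-1}\cap\{\eta_{m-1}\leqslant1\}$, we then have $Q_{m-1}\leqslant t_*X_{m-1}-m+1$. On this event, the
conditional probability in~\eqref{eq:hole} is at least $z_m(t_*)$.

Let $Y$ count the holes $m\geqslant3$ with $\eta_{m-1}\leqslant1$, and put $\beta=\P(\eta_n\geqslant2)$. Since
$Y\leqslant\min(\eta_n,2)$,
\[
1+\beta\geqslant\E[Y]\geqslant\sum_{m\geqslant3}z_m(t_*)\,\P(\mathcal E_{m-1},\ \eta_{m-1}\leqslant1)
\geqslant2\left(\tfrac89-\beta\right).
\]
Hence $\P(\tilde\tau_1>s)=\beta\geqslant7/27>1/4$. Chebyshev's inequality now gives $s\leqslant M+2w$, and so
$M\geqslant t_*-R-5W\geqslant t_*-6W$.
\end{proof}

\section{Convergence to stationarity}
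\label{sec:convergence}

In this section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:cutoff}, keeping the notation of
Section~\ref{sec:time}. We first show that $d(t)$ drops from near $1$ to near $0$ within order $w$ steps of $M$.

\begin{prop}\label{prop:window}
Let $a>0$, and let $t\geqslant0$ be an integer.
\begin{enumerate}
\item If $t\geqslant M+aw$, then $d(t)\leqslant a^{-2}$.
\item If $t\leqslant M-aw$, then $d(t)\geqslant1-100a^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:variance}, every $\tau_k$ has variance at most $w^2$. Part (1) thus follows from
Proposition~\ref{prop:sandwich} and Chebyshev's inequality.

For (2), let $k$ be the least index with $M_k\leqslant M-aw/2$. Then $2\leqslant k\leqslant n$, because $M_1=M$ and
$M_n=0$. By minimality, $M_{k-1}>t+aw/2$. Lemma~\ref{lem:w0} and Chebyshev's inequality give
\[
P^t(w_0,D_k)\geqslant\P(\tau_{k-1}>t)\geqslant1-4a^{-2}.
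\]
On the other hand, $\tau-\tau_k$ has mean at least $aw/2$ and standard deviation at most $2w$. The variable $\rho$
of Lemma~\ref{lem:twoholes} is dominated by a geometric variable of mean $R$, so
$\E[\rho^2]\leqslant2R^2\leqslant2w^2$. By that lemma,
\[
\Psi(D_k)\leqslant\P(\tau-\tau_k\leqslant aw/4)+\P(\rho>aw/4)\leqslant64a^{-2}+32a^{-2}.
\]
The claim follows from $d(t)\geqslant P^t(w_0,D_k)-\Psi(D_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:window} implies
\[
M-\frac{10w}{\sqrt{1-\epsilon}}\leqslant\tmix(\epsilon)\leqslant M+\frac{w}{\sqrt\epsilon}+1 .
\]
Inserting Proposition~\ref{prop:mean} and using $W\geqslant1$, we get
\[
t_*-\Bigl(6+\frac{60}{\sqrt{1-\epsilon}}\Bigr)W\leqslant\tmix(\epsilon)\leqslant
t_*+\Bigl(32+\frac{6}{\sqrt\epsilon}\Bigr)W .
\]
This proves the first assertion. For $\epsilon=1/4$ it gives $t_*-76W\leqslant\tmix\leqslant t_*+44W\leqslant45t_*$.

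By Proposition~\ref{prop:sandwich}, $d(t)\geqslant\frac12(1-t/R)$, so $\tmix\geqslant R/2$. If
$R\leqslant t_*/152^2$, then $\tmix\geqslant t_*-76W\geqslant t_*/2$. Otherwise
$\tmix\geqslant t_*/(2\cdot152^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
By Theorem~\ref{thm:main}, the two conditions are equivalent and they imply cutoff at $t_*$. Conversely, suppose
that $R\geqslant\delta t_*$ along a subsequence, for some $\delta>0$. Since $32t_*\geqslant M\geqslant n-1$, we have
$R\to\infty$ along it. For $\epsilon\leqslant1/4$, Proposition~\ref{prop:sandwich} and Theorem~\ref{thm:main} give
\[
\tmix(\epsilon)\geqslant(R-1)\log\frac1{2\epsilon},\qquad \tmix(1-\epsilon)\leqslant\tmix\leqslant\frac{45R}{\delta}.
\]
For small fixed $\epsilon$, this rules out cutoff.
\end{proof}

\begin{remark}\label{rem:window}
The error term $\sqrt{t_*\trel}$ is attained. Take $q\geqslant n^3$ and $x_1=x_n$, and let the other weights sum to
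$n^{-2}$. With probability $1-o(1)$, each of $C_1,\ldots,C_{3n}$ equals $[n]$ or $\{n\}$, and $\tau$ is the time of
the $(n-2)$-nd occurrence of $[n]$. Since $\P(C=[n])=\frac12+O(n^{-2})$, the variable $(\tau-2n)/\sqrt{2n}$ is
asymptotically standard normal. By Proposition~\ref{prop:sandwich}, $\tmix(1/100)-\tmix(1/4)$ has order $\sqrt n$.
Here $\trel\leqslant1/\P(C=[n])=O(1)$, and $t_*=\Theta(n)$ by Theorem~\ref{thm:main}.
\end{remark}

\section{Special weights}
\label{sec:special}

In this section, we evaluate $t_*$ in the remaining cases of Section~\ref{sec:results} and compute the separation
distance.

\subsection{The case of $q$ bounded away from $1$}

\begin{proof}[Proof of Corollary~\ref{cor:park}]
If $a<b$, then $\Gamma(\{a,b\})\geqslant\P(b\in C)\geqslant(1-q_0^{-1})X_2$. Hence $R=\Theta(1/X_2)$. In particular
$R=O(\tpark)$, since $\tpark\geqslant2/X_2$.

Let $\delta>0$ and $t=(1+\delta)\tpark$. For $j\geqslant2$, we have
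$tX_j-j\geqslant\delta\,\tpark X_j\geqslant\frac\delta2(\tpark X_2+j)$. Therefore
\[
Z(t)\leqslant2+\frac{q_0^{-\delta\,\tpark X_2/2}}{q_0^{\delta/2}-1}.
\]
This is at most $4$ if $q_0^{\delta/2}\geqslant2$, so $t_*=O(\tpark)$. If $\tpark X_2\to\infty$, it is eventually at
most $4$ for each fixed $\delta$. In that case also $R=o(\tpark)$, so $t_*\leqslant(1+o(1))\tpark$.

For a lower bound, put $\psi(j)=j-t_*X_j$. Suppose that $\psi(j)>0$, and let $i<j$ be the largest index with
$\psi(i)\leqslant0$. It exists because $\psi(0)=0$. For $i+2\leqslant m\leqslant j$, we have
$z_m(t_*)=e^{-t_*x_m}\geqslant1-t_*x_m=\psi(m)-\psi(m-1)$. Summing over these $m$ gives
\[
4\geqslant Z(t_*)\geqslant\psi(j)-\psi(i+1)\geqslant\psi(j)-1 .
\]
Thus $\psi(j)\leqslant5$ for all $j$. Dividing by $X_j\geqslant1/R$ for $j\geqslant2$ yields
$t_*\geqslant\tpark-5R$, and hence $6t_*\geqslant\tpark$.

We conclude that $t_*=\Theta(\tpark)$ and $t_*/R=\Theta(\tpark X_2)$, and that $t_*\sim\tpark$ when
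$\tpark X_2\to\infty$. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:cutoff}.
\end{proof}

\subsection{Geometric weights}
From now on, $x_i=p^{n-i}/[n]_p$. The optimization in the next lemma also appears in~\cite[\S6]{ABGS}.

\begin{lemma}\label{lem:gk}
The minimum of $\Gamma(H)$ over $|H|=k$ is the number $g_k$ in~\eqref{eq:gk}. It is attained at $H=[k]$ if
$p\leqslant q$, and at $H=\{n-k+1,\ldots,n\}$ if $p\geqslant q$.
\end{lemma}

\begin{proof}
If $[n]\setminus H=\{i_1>\cdots>i_{n-k}\}$, then $1-\Gamma(H)=\sum_jq^{j-1}y_{i_j}$. Here
$y_i=(p/q)^{n-i}/[n]_p$ is monotone in $i$. For $p\leqslant q$, the sum is largest when $i_j=n-j+1$, and it then
equals $[n-k]_p/[n]_p$. For $p\geqslant q$, it is largest when $i_j=n-k-j+1$, and it then equals
$(p/q)^k[n-k]_p/[n]_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Here $p=1$, so $R=1/g_2=n/2$, and
\[
Z(sn)=e^{-s}\sum_{j=0}^{n-1}q^{-j(s-1)_+}.
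\]
For $s\geqslant2$ this is at most $Ne^{-s}$. So $s_*=t_*/n$ satisfies $\frac12\leqslant s_*\leqslant\max(2,\log N)$.

For $q>1$ and $a\geqslant1$, we have $1-q^{-a}\leqslant a(1-q^{-1})$. We also have
$1-q^{-n}\geqslant1-e^{-n(1-q^{-1})}\geqslant\frac12\min\{1,n(1-q^{-1})\}$. Hence
\[
\sum_{j=0}^{n-1}q^{-ja}\geqslant\frac{1-q^{-n}}{a(1-q^{-1})}\geqslant\frac N{2a},
\]
and the resulting bound is trivially true for $q=1$ as well. Taking $a=s_*+1$ and using $Z(t_*)\leqslant4$ gives
$(s_*+1)e^{s_*}\geqslant N/8$.

It follows that $s_*=\Theta(1+\log N)$, and that $s_*\sim\log N$ if $N\to\infty$. Finally, $t_*/R=2s_*$ tends to
infinity exactly when $N$ does, that is, exactly when $q_n\to1$. Theorem~\ref{thm:main} and
Corollary~\ref{cor:cutoff} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
For (1), put $\theta=\min(p,q)>1$. Since $[n-k]_p/[n]_p\leqslant p^{-k}$, we have $g_k\geqslant1-\theta^{-k}$. By
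Lemma~\ref{lem:gk},
\[
M\leqslant\sum_{k=2}^n\frac1{g_k}\leqslant n-1+\kappa,\qquad\text{where}\quad
\kappa=\sum_{k\geqslant2}\frac1{\theta^k-1}<\infty .
\]
As $\tau\geqslant n-1$, Markov's inequality gives $d(n+s)\leqslant\P(\tau>n+s)\leqslant\kappa/s$ for integers
$s\geqslant1$.

Now let $2\leqslant k\leqslant n$. At time $n-k$ there are at least $k$ holes, so $P^{n-k}(w_0,D_k)=1$ by
Lemma~\ref{lem:w0}. Since $\tau-\tau_k\geqslant k-1$, Lemma~\ref{lem:twoholes} gives
$\Psi(D_k)\leqslant(1-g_2)^{k-2}$. Thus $d(n-k)\geqslant1-\theta^{-2(k-2)}$, which proves (1).

Part (3) is the case of fixed $q>1$ in Theorem~\ref{thm:equal}.

For (2) and (4), put $r=\max(p,1/p)>1$. In increasing order, the weights are $r^j/[n]_r$ for $0\leqslant j<n$. We
have $\Gamma(\{a,b\})\geqslant x_a+x_b$, with equality if $q=1$ or $\{a,b\}=\{1,2\}$. In both cases $\gamma$ is
therefore the sum of the two smallest weights, so $R=[n]_r/(1+r)$. Moreover,
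$Z(s[n]_r)\leqslant\sum_{j\geqslant0}e^{-sr^j}$, which is at most $4$ for some $s$ depending only on $r$. Hence
$t_*=\Theta(R)=\Theta(r^n)$. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:cutoff}.
\end{proof}

\subsection{Separation distance}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Since $\Psi$ is the law of $\Pi$, equation~\eqref{eq:split} gives
\begin{equation}\label{eq:sep}
1-\frac{P^t(\sigma,\pi)}{\Psi(\pi)}=\P(\tau>t\mid\Pi=\pi)-\frac{\P(\tau>t,\ \sigma^{(t)}=\pi)}{\Psi(\pi)} .
\end{equation}
Conditioning on $\Pi=\pi$ fixes the sequence of states visited by the Markov chain $(H_t)$. Its holding times
$\tau_{k-1}-\tau_k$, $2\leqslant k\leqslant n$, are then independent and geometric, with success probabilities
$\Gamma(\{\pi_{n-k+1},\ldots,\pi_n\})$. By Lemma~\ref{lem:gk},
\[
\P(\tau>t\mid\Pi=\pi)\leqslant\P(\xi_2+\cdots+\xi_n>t),
\]
with equality for $\pi=\id$ if $p\geqslant q$, and for $\pi=w_0$ if $p\leqslant q$. It remains to choose $\sigma$ so
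that the last term of~\eqref{eq:sep} vanishes in these two cases.

For $\pi=\id$, take $\sigma=w_0$ and use Lemma~\ref{lem:w0}. For $\pi=w_0$, take $\sigma=\id$, and suppose that
$\tau>t$ and $\sigma^{(t)}=w_0$. The holes are the last letters of $\sigma^{(t)}$, so $1,2\in H_t$. Since
$\min C_s\in U_s$ for every $s$, none of $C_1,\ldots,C_t$ meets $\{1,2\}$. The maps $f_{C_s}$ therefore do not change
the intersection of any set with $\{1,2\}$. So $1$ still precedes $2$ in $\sigma^{(t)}$, a contradiction.
\end{proof}

\begin{remark}
This explains the discrepancy in the case $q>p=1$. The expectations evaluated in~\cite[\S6]{ABGS} are conditional
on the limiting flag. Their maximum has order $n\log n$ and is attained at type $w_0$. The unconditional mean is
identified there with this order, but it is only $\Theta(n)$. Separation is sensitive to the rare permutation
$w_0$, while total variation is not. The upper bounds stated in~\cite{ABGS} are not affected.
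\end{remark}

\begin{remark}
The $q$-Tsetlin library on words is a lumping of the chain on permutations~\cite[\S3]{ABGS}, so our upper bounds
apply to it. We do not claim matching lower bounds in that setting.
\end{remark}

\begin{thebibliography}{ABGS}

\bibitem[ABGS]{ABGS} A.~Ayyer, S.~Brauner, J.~de Gier and A.~Schilling,
\emph{$q$-deformations of the Tsetlin library}, arXiv:2601.21195 (2026).

\bibitem[AD]{AD} D.~Aldous and P.~Diaconis,
\emph{Shuffling cards and stopping times}, Amer. Math. Monthly \textbf{93} (1986), 333--348.

\bibitem[Ald]{Ald} D.~Aldous,
\emph{Weak concentration for first passage percolation times on graphs and general increasing set-valued
processes}, arXiv:1604.06418 (2016).

\bibitem[AMW]{AMW} A.~Ayyer, J.~Martin and L.~Williams,
\emph{The inhomogeneous $t$-PushTASEP and Macdonald polynomials}, arXiv:2403.10485 (2024).

\bibitem[AW]{AW} S.~Arfaee and B.~Wong,
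\emph{Cutoff for $q$-deformed classical card shuffles in the type $A$ Iwahori--Hecke algebra},
arXiv:2609.13570 (2026).

\bibitem[BD]{BD} K.~S.~Brown and P.~Diaconis,
\emph{Random walks and hyperplane arrangements}, Ann. Probab. \textbf{26} (1998), 1813--1854.

\bibitem[Bro]{Bro} K.~S.~Brown,
\emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem[DR]{DR} P.~Diaconis and A.~Ram,
\emph{Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke algebra techniques},
Michigan Math. J. \textbf{48} (2000), 157--190.

\bibitem[Fil]{Fil} J.~A.~Fill,
\emph{An exact formula for the move-to-front rule for self-organizing lists},
J. Theoret. Probab. \textbf{9} (1996), 113--160.

\bibitem[Jon]{Jon} J.~Jonasson,
\emph{Biased random-to-top shuffling}, Ann. Appl. Probab. \textbf{16} (2006), 1034--1058.

\bibitem[KW]{KW} A.~G.~Konheim and B.~Weiss,
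\emph{An occupancy discipline and applications}, SIAM J. Appl. Math. \textbf{14} (1966), 1266--1274.

\bibitem[LP]{LP} D.~A.~Levin and Y.~Peres,
\emph{Markov chains and mixing times}, 2nd ed., Amer. Math. Soc., 2017.

\bibitem[Nes]{Nes} E.~Nestoridi,
\emph{Optimal strong stationary times for random walks on the chambers of a hyperplane arrangement},
Probab. Theory Related Fields \textbf{174} (2019), 929--943.

\bibitem[Tse]{Tse} M.~L.~Tsetlin,
\emph{Finite automata and models of simple forms of behaviour},
Russian Math. Surveys \textbf{18} (1963), no.~4, 1--27.

\end{thebibliography}

\end{document}
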